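\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\title{Lee--Yang theorem for the generating functional of\\
correlation functions of the $XXZ$ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We locate the zeros of the generating functional $Q^{(m)}(\alpha)$ in the ground state of the $XXZ$ spin chain. For every anisotropy $\Delta>-1$, every magnetic field and every $m$, they lie on the negative real axis of the variable $\rme^\alpha$. We deduce that $Q^{(m)}(\alpha)=\det(1+(\rme^\alpha-1)K_m)$, where the $K_m$ are the finite sections of one self-adjoint contraction. This representation contains no dual fields and needs no solvability hypothesis. The results are proved for chains with free ends, for periodic chains when $-\frac12\le\Delta\le1$, and for their thermodynamic limits.
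\end{abstract}

\section{Introduction}

Away from the free-fermion point, the determinant representations given by the quantum inverse scattering method contain auxiliary operators called dual fields \cite{KBI,EFIK}. For the $XXZ$ chain they lead to operator-valued Riemann--Hilbert problems. Such a problem was formulated for the probability of a ferromagnetic string in \cite{EFItK}, and for the whole generating functional by Fujii and Wadati \cite{FW}. The theorem of \cite{FW} presupposes that the problem has a unique solution, and it describes the determinant before the dual fields are averaged out. Its and Kozlowski \cite{IK} later solved a problem of the same class asymptotically, with ordinary functions in place of the dual fields. Neither result controls the averaged functional.

We study this functional directly. The Hamiltonian on $L$ sites is
\begin{equation}
H=\sum_i\bigl(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1}
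+\Delta\sigma^z_i\sigma^z_{i+1}\bigr)-h\sum_i\sigma^z_i ,
\end{equation}
and the critical regime of \cite{FW} is $\Delta=\cos2\eta\in(-1,1)$. We treat two cases:
\begin{itemize}
\item[(F)] free ends, with $\Delta>-1$ and any $L$;
\item[(P)] periodic boundary conditions, with $-\frac12\le\Delta\le1$ and even $L$.
\end{itemize}
Put $n_i=\frac12(1-\sigma^z_i)$, and let $\psi$ be the lowest eigenvector of $H$ in the sector $\sum_i n_i=N$. Since $N$ is arbitrary, every field $h$ is included. The bracket $\langle\cdot\rangle$ denotes the expectation in $\psi$, or in any limit of such states as $L\to\infty$. The origin may be placed at any site. We consider
\begin{equation}
Q[\alpha]=\Bigl\langle\exp\sum_i\alpha_in_i\Bigr\rangle,\qquad
Q^{(m)}(\alpha)=\Bigl\langle\exp\alpha\sum_{i=1}^mn_i\Bigr\rangle .
\end{equation}
Here $(\alpha_i)$ is a finitely supported complex sequence, equal to zero outside the chain. The second quantity is the functional of \cite{FW}, and $Q^{(m)}(-\infty)$ is the string probability.

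Much is known about large distances. The asymptotics of $Q^{(m)}(\alpha)$ was derived in \cite{KKMST}, assuming the convergence of a certain series. At zero field, the height function of the associated six-vertex model converges to the Gaussian free field. This was proved for $\frac12\le\Delta\le1$ in \cite{DKLM} and for $-1<\Delta\le1$ in the preprint \cite{OA}. These statements do not locate the zeros of $Q^{(m)}$. The zeros in $\rme^\alpha$ are real for free fermions \cite{HKPV,AI}, but interactions in general move them into the complex plane \cite{AI,KFB}. The Lee--Yang theorem \cite{LY} and its quantum versions \cite{As,SF,RMZT} concern partition functions rather than block statistics. To our knowledge, reality of the zeros has not been established for any $\Delta\ne0$.

We prove that $Q[\alpha]\ne0$ whenever $\sum_i|\im(\alpha_{i+1}-\alpha_i)|<2\pi$, and deduce
\begin{equation}
Q^{(m)}(\alpha)=\det\bigl(1+(\rme^\alpha-1)K_m\bigr),\qquad 0\le K_m\le1 .
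\end{equation}
The main difficulty is the range $-1<\Delta<-\frac12$. There the six-vertex weights violate the condition $c\ge\max(a,b)$ that makes the height function monotone \cite{GP}. We recover monotonicity by using an auxiliary space whose spin grows as $\Delta\to-1$.

Section~\ref{sec:ker} constructs a nonnegative kernel that commutes with $H$. Section~\ref{sec:hf} proves a Lee--Yang property for a class of height functions containing this kernel. Section~\ref{sec:gf} gives the theorem and its consequences, and section~\ref{sec:con} states what is left open.

\section{Commuting kernels}
\label{sec:ker}

Rotate every second spin by $\pi$ about the $z$-axis, which does not change $n_i$. In each sector $H$ becomes $-2A$ plus a constant, where $A=\sum_iA_i$ and
\begin{equation}
(A_i\psi)(n)=\mathbf 1[n_i\ne n_{i+1}]\bigl(\psi(n^{(i)})+\Delta\psi(n)\bigr).
\end{equation}
The configuration $n^{(i)}$ is $n$ with $n_i$ and $n_{i+1}$ exchanged. By the Perron--Frobenius theorem the largest eigenvalue of $A$ in the sector is simple, and its eigenvector $\psi$ is positive.

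\begin{definition}
Write $\Delta=-\cos\gamma$ with $0<\gamma<\pi$, and choose $j$ and $\delta$ so that
\begin{equation}
\gamma(j+\delta)=\frac\pi2,\qquad 0<\delta\le1 .
\end{equation}
In case (F) with $-1<\Delta<0$ we take $j$ to be a positive integer. In case (P) with $\Delta<1$ we take $j=\frac12$. Both choices are possible. For $\nu,\nu'\in\{0,1\}$ define matrices with indices $k,k'\in\{-j,-j+1,\dots,j\}$ by
\begin{align}
C(\nu,\nu')_{kk'}&=\cos\gamma\bigl(k+\delta(\nu-\nu')\bigr)\,\mathbf 1[k'=k+\nu-\nu'],\\
S(\nu,\nu')_{kk'}&=(1-\nu-\nu')\sin\gamma k\;\mathbf 1[k'=k].
\end{align}
Abbreviate $C_i=C(n_i,n_i')$ and $S_i=S(n_i,n_i')$. For $n,n'$ in the same sector, set
\begin{equation}
T(n,n')=(C_1\cdots C_L)_{00}\ \text{ in case (F)},\qquad
T(n,n')=\operatorname{tr}(C_1\cdots C_L)\ \text{ in case (P)}.
\end{equation}
\end{definition}

A step leading out of the range $|k|\le j$ would have the weight $\cos\frac\pi2=0$, so the restriction on $k$ is automatic. Up to a gauge, $C$ is the spin-$j$ $L$-operator \cite{KR} at a special spectral parameter. The identity (\ref{suth}) below is a form of Sutherland's relation \cite{Su}.

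\begin{lemma}
\label{lem:T}
The kernel $T$ is nonnegative and commutes with $A$. For any configuration $n^*$ in the sector,
\begin{equation}
\label{proj}
\psi(n)^2=\lim_{R\to\infty}\frac{T^R(n^*,n)\,T^R(n,n^*)}{T^{2R}(n^*,n^*)} .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, as kernels in $(n_1n_2)$ and $(n_1'n_2')$,
\begin{equation}
\label{suth}
[A_1,C_1C_2]=\sin\gamma\,(C_1S_2-S_1C_2).
\end{equation}
Put $x=\gamma k$, where $k$ is the row index, and $\varphi=\gamma\delta$. Both sides vanish if $n_1=n_2$ and $n_1'=n_2'$. Both are unchanged under $(n,n',x)\to(1-n,1-n',-x)$, and both change sign under $(n,n',x)\to(n',n,-x)$. This leaves four cases of $(n;n')$, in which the left side equals
\begin{align*}
(10;00):\quad&\cos(x+\varphi)[\cos x-\cos\gamma\cos(x+\gamma)]
=\sin\gamma\cos(x+\varphi)\sin(x+\gamma),\\
(01;00):\quad&\cos(x+\varphi)[\cos(x+\gamma)-\cos\gamma\cos x]
=-\sin\gamma\sin x\cos(x+\varphi),\\
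(10;10):\quad&\cos(x-\varphi)\cos(x-\gamma+\varphi)-\cos(x+\varphi)\cos(x+\gamma-\varphi)
=\sin\gamma\sin2x,\\
(10;01):\quad&\cos^2x-\cos^2x=0 .
\end{align*}
Each agrees with the right side.

The sum of (\ref{suth}) over the bonds telescopes. Under the trace nothing remains. In case (F) we are left with
\begin{equation}
[A,T]=\sin\gamma\,(C_1\cdots C_{L-1}S_L-S_1C_2\cdots C_L)_{00},
\end{equation}
which is zero because the row and the column $k=0$ of $S$ vanish.

The entries of $C$ are nonnegative, since $\gamma|k+\delta(\nu-\nu')|\le\frac\pi2$. A step that stays within $|k|\le j$ has positive weight. Thus $T(n,n)$ and $T(n,n^{(i)})$ are positive, and $T$ is primitive. It is symmetric, by the substitution $k\to-k$. The positive vector $\psi$ belongs to a simple eigenvalue of $A$, so it is an eigenvector of $T$, and hence its Perron vector. This gives (\ref{proj}).
\end{proof}

In case (F) with $\Delta\ge0$ a Trotter approximation suffices. Put $k_i=\sum_{l\le i}(n_l-n_l')$ and
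\begin{equation}
\label{trot}
T_\varepsilon(n,n')=\prod_{i=1}^{L-1}\varepsilon^{|k_i|}\,\mathbf 1[|k_i|\le1]\,
\bigl(1-\varepsilon\Delta(n_i+n_{i+1}-1)^2\bigr).
\end{equation}
Then $T_\varepsilon=1+\varepsilon(A-\Delta(L-1))+O(\varepsilon^2)$. Therefore (\ref{proj}) holds with $T$ replaced by $T_{s/R}$, if the limit $R\to\infty$ is followed by $s\to\infty$.

\section{Height functions}
\label{sec:hf}

We now write the product of kernels in (\ref{proj}) as a weight on a tree. Consider the comb with vertices $(r,i)$, where $|r|\le R$ and $0\le i\le L$. The edges of the $r$-th \emph{tooth} run from $(r,i-1)$ to $(r,i)$, and those of the \emph{spine} run from $(r,0)$ to $(r+1,0)$.

A \emph{height function} $u$ is an integer function on the vertices, taken modulo constants, which increases by $0$ or $1$ along every edge. We extend it linearly to the points of the edges, and write $u_r(t)$ for its value at position $t\in[0,L]$ on the $r$-th tooth.

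\begin{definition}
A \emph{weight} is a nonnegative function $\mu\not\equiv0$ of the height function. For a complex vector $a$ with $\sum_va_v=0$ put
\begin{equation}
Z_\mu(a)=\sum_u\mu(u)\exp\sum_va_vu(v).
\end{equation}
Let $e_x$ be the unit vector of the vertex $x$. We say that $\mu$ has the \emph{Lee--Yang property} if $Z_\mu(b+\rmi\theta(e_x-e_y))\ne0$ for all real $b$, all vertices $x,y$ and all $|\theta|<\pi$.
\end{definition}

Multiplication by a positive constant times $\exp\sum_vb_vu(v)$, with $b$ real, is called a \emph{tilt}. Tilts preserve the Lee--Yang property. So do nonzero limits, by Hurwitz's theorem. The first part of the next lemma is an argument of the type of Bochner's tube theorem.

\begin{lemma}
\label{lem:tube}
Let $\mu$ have the Lee--Yang property.
\begin{enumerate}
\item[(i)] $Z_\mu(a)\ne0$ whenever $\sum_v|\im a_v|<2\pi$.
\item[(ii)] Fix $x,y$ and $0<\theta<\pi$, and let $\langle\cdot\rangle_\mu$ be the normalized average with the complex weight $\mu(u)\rme^{\rmi\theta(u(x)-u(y))}$. Then for every point $p$ of the comb
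\begin{equation}
\label{herg}
\im\langle u(p)-u(y)\rangle_\mu\ge0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on the number of edges whose increment is not constant on the support of $\mu$. If there is none, $Z_\mu$ is a single exponential. Otherwise write $\mu=\mu_0+\mu_1$ according to the increment on one such edge. Both parts are limits of tilts of $\mu$. By induction, $Z_{\mu_0}$ and $Z_{\mu_1}$ have no zeros in the convex domain in question. Let $\phi(a)$ be the continuous argument of $Z_{\mu_1}/Z_{\mu_0}$ that vanishes for real $a$, and put
\begin{equation}
M(\vartheta)=\sup_{b\text{ real}}|\phi(b+\rmi\vartheta)| .
\end{equation}

The function $M$ is convex. Indeed, $\phi(b+\rmi\vartheta+\zeta(\vartheta'-\vartheta))$ is harmonic in the strip $0\le\im\zeta\le1$. It is bounded there, because each of the two exponential sums is dominated by a single frequency as $\operatorname{Re}\zeta\to\pm\infty$. The three-lines theorem therefore applies.

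For $c>0$ the weight $\mu_0+c\mu_1$ is a tilt of $\mu$. Hence $Z_{\mu_1}/Z_{\mu_0}$ is never negative at the points $b+\rmi t(e_x-e_y)$ with $|t|<\pi$, and $M(t(e_x-e_y))\le\pi$.

Now let $\rho=\frac12\sum_v|\vartheta_v|$ and $0<\rho<t<\pi$. In terms of positive and negative parts,
\begin{equation}
\vartheta=\sum_{x,y}\frac{\vartheta_x^+\vartheta_y^-}{\rho t}\;t(e_x-e_y),
\end{equation}
and the coefficients add up to $\rho/t$. Since $M(0)=0$, convexity gives $M(\vartheta)\le\pi\rho/t<\pi$. Thus $Z_{\mu_0}+Z_{\mu_1}\ne0$.

(ii) By linearity we may take $p$ to be a vertex. By (i), the Laurent polynomial
\begin{equation}
P(t)=\sum_u\mu(u)\,\rme^{\rmi\theta(u(x)-u(y))}\,t^{u(y)-u(p)}
\end{equation}
vanishes neither at $t=1$ nor at $\arg t=\beta\in(0,\pi)$, since $\theta+|\theta-\beta|+\beta<2\pi$. Its zeros $t_l$ therefore satisfy $\im t_l\le0$. The average $\langle u(y)-u(p)\rangle_\mu=P'(1)/P(1)$ is an integer plus $\sum_l(1-t_l)^{-1}$, so its imaginary part is nonpositive.
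\end{proof}

Our weights will be products of linear factors, as in Laguerre's theory of multipliers and in \cite{LS}. The factors may be negative, provided that an earlier factor vanishes at the same configuration.

\begin{definition}
Prescribe the increments on some edges, called \emph{frozen}, and let $\Omega$ be the set of height functions with these increments. A \emph{factor} is a function $f(u)=c+u(p)-u(q)$, with $c$ real and $p,q$ points of the comb. A sequence of factors $f_1,\dots,f_J$ is a \emph{chain} on $\Omega$ if the following conditions hold.
\begin{enumerate}
\item[(C1)] $f_i(u)\ge0$ for every $u\in\Omega$ at which $f_1,\dots,f_{i-1}$ are all positive.
\item[(C2)] Either all factors have the same pair $(p,q)$, or there are two teeth $r,r'$ such that $f_i=c_i+u_r(t_i)-u_{r'}(t_i)$ for all $i$.
\end{enumerate}
A weight is \emph{admissible} if it vanishes outside $\Omega$ and, on $\Omega$, is a tilt of the product of all factors of finitely many chains.
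\end{definition}

By (C1), such a product is nonnegative, and its support is the set where all factors are positive. A chain remains a chain when more edges are frozen.

\begin{lemma}
\label{lem:LY}
Every admissible weight $\mu$ has the Lee--Yang property.
\end{lemma}

\begin{proof}
We use induction on the number of unfrozen edges. The case of none is trivial. We may assume that every unfrozen edge carries both increments on the support of $\mu$, since otherwise it can be frozen without changing $\mu$. Tilts of $\mu$ are admissible, so it suffices to show that $Z_\mu\ne0$ at $a=\rmi\theta(e_x-e_y)$ for $0<\theta<\pi$.

Call an admissible weight $\nu$ \emph{smaller} if it has fewer unfrozen edges than $\mu$. By the induction hypothesis, (\ref{herg}) holds for such $\nu$, and
\begin{equation}
\Phi(\nu)=\arg Z_\nu\bigl(\rmi\theta(e_x-e_y)\bigr)
\end{equation}
is defined by continuation from the value $0$ at $\theta=0$. It depends continuously on $\nu$.

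The frozen edges divide the vertices into connected clusters. Let $Y$ be the cluster of $y$. If $x\in Y$, then $Z_\mu$ is a single exponential. Otherwise choose an edge $e$ that joins $Y$ to another cluster $Y'$.

Let $W$ be $Y$ or $Y'$, and let $\chi$ be its indicator function, extended linearly to the edges. On an edge leaving $W$, the height of the outer end relative to $W$ has two possible values. We say that $W$ is \emph{low} there for the larger value and \emph{high} for the smaller. Let $\mu_W^-$ and $\mu_W^+$ be the restrictions of $\mu$ to the height functions in which $W$ is low and high at $e$, respectively. We claim that
\begin{equation}
\label{raise}
\Phi(\mu_W^+)-\Phi(\mu_W^-)\ge\theta\bigl(\chi(x)-\chi(y)\bigr).
\end{equation}
Since $\mu_Y^\pm=\mu_{Y'}^\mp$, the two choices of $W$ give
\begin{equation}
0\le\Phi(\mu_{Y'}^+)-\Phi(\mu_{Y'}^-)\le\theta<\pi .
\end{equation}
The two nonzero terms of $Z_\mu=Z_{\mu_{Y'}^-}+Z_{\mu_{Y'}^+}$ then cannot cancel, and the lemma follows.

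To prove (\ref{raise}), let $\mu^{--}$ and $\mu^{++}$ be the restrictions of $\mu$ to the height functions in which $W$ is low, respectively high, at \emph{all} edges leaving it.

\emph{Step 1: $\mu^{--}$ and $\mu^{++}$ are nonzero.}
Normalize all height functions to agree on $W$. Two height functions cannot cross in the interior of an edge. Hence $(u\vee u')(p)=\max(u(p),u'(p))$ at every point $p$, and likewise for the minimum. So $\Omega$ and each set $\{f>0\}$ are closed under maxima and minima, and therefore so is the support of $\mu$. Every edge leaving $W$ carries both increments on the support. The largest element of the support thus makes $W$ low at all these edges, and the smallest makes it high.

\emph{Step 2: $\Phi(\mu_W^-)\le\Phi(\mu^{--})$ and $\Phi(\mu^{++})\le\Phi(\mu_W^+)$.}
Let $X$ be the sum of $u(v)-u(y)$ over the outer ends $v$ of the edges leaving $W$, other than $e$. The weights $\rme^{sX}\mu_W^\pm$ are smaller, and the derivative of their phase with respect to $s$ is $\im\langle X\rangle\ge0$. Once $e$ is frozen, the height of $W$ relative to $y$ is fixed. After normalization, $\rme^{sX}\mu_W^-$ therefore tends to $\mu^{--}$ as $s\to+\infty$, and $\rme^{sX}\mu_W^+$ tends to $\mu^{++}$ as $s\to-\infty$.

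\emph{Step 3: deformation of the chains.}
Let $\Omega'\subset\Omega$ be obtained by freezing all edges leaving $W$ with $W$ low. For $u\in\Omega'$ put $\nu(u)=\mu^{++}(u+\chi)$. Then
\begin{equation}
\Phi(\mu^{++})=\Phi(\nu)+\theta\bigl(\chi(x)-\chi(y)\bigr),
\end{equation}
so it remains to prove $\Phi(\nu)\ge\Phi(\mu^{--})$. Up to a constant, $\nu$ arises from $\mu^{--}$ when each factor $f=c+u(p)-u(q)$ is shifted by $d=\chi(p)-\chi(q)$. The shifted sequences are chains on $\Omega'$, because $u+\chi\in\Omega$.

Within one chain, no two shifts have opposite signs. This is clear in the first case of (C2). In the second case, if $W$ avoids the spine, then $\chi$ is nonzero on one tooth only. If $W$ meets the spine, it meets each tooth in an initial segment, possibly empty. The restrictions of $\chi$ to two teeth are then pointwise comparable.

Suppose that $(f_i)$ and $(g_i)=(f_i+d_i)$ are chains on $\Omega'$, with all $d_i\ge0$ and $d_l>0$. Where $f_1,\dots,f_{l-1}$ are positive we have $f_l\ge0$, and hence $g_1,\dots,g_l$ are all positive. It follows that
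\begin{equation}
\label{mix}
f_1,\dots,f_{l-1},\ f_l+s,\ g_{l+1},\dots,g_J\qquad(0\le s\le d_l)
\end{equation}
is a chain, and that it \emph{remains a chain when its $l$-th factor is omitted}. Taking $l=J,J-1,\dots,1$, we can deform $(f_i)$ into $(g_i)$ one factor at a time. The same path can be followed backwards.

We deform $\mu^{--}$ into $\nu$ in this way, treating first the chains with nonnegative shifts and then those with nonpositive shifts. In the first stage all factors are positive on the support of $\mu^{--}$. In the second stage they are positive on the support of $\nu$. All weights that occur are therefore nonzero, admissible and smaller. This includes those with the moving factor omitted.

\emph{Step 4: the phase does not decrease.}
Let $f+s$ be the moving factor, with $f=c+u(p)-u(q)$, and let $B$ be the weight with this factor omitted. Since $Z_{(f+s)B}=(\langle f\rangle_B+s)Z_B$, we have
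\begin{equation}
\frac{\mathrm d}{\mathrm ds}\Phi\bigl((f+s)B\bigr)
=-\frac{\im\langle f\rangle_B}{|\langle f\rangle_B+s|^2}.
\end{equation}
If the shift is positive, then $\chi(p)>0$, so $u(p)-u(y)$ is constant on $\Omega'$. By (\ref{herg}), $\im\langle f\rangle_B=-\im\langle u(q)-u(y)\rangle_B\le0$, and $s$ is increasing. If the shift is negative, then $\chi(q)>0$, so $\im\langle f\rangle_B=\im\langle u(p)-u(y)\rangle_B\ge0$, and $s$ is decreasing. In both cases $\Phi$ does not decrease. Together with Step 2 this proves (\ref{raise}).
\end{proof}

\begin{lemma}
\label{lem:adm}
For every $R$ there is a weight with the Lee--Yang property whose marginal on the increments $n$ of the tooth $r=0$ is proportional to $T^R(n^*,n)T^R(n,n^*)$. The same holds for $T_\varepsilon$ when $\Delta\ge0$ and $\varepsilon$ is small.
\end{lemma}

\begin{proof}
Freeze the teeth $r=\pm R$ with the increments $n^*$. In case (F), freeze the spine with the increments $0$ and put $k_r(t)=u_r(t)-u_{r+1}(t)$. In case (P), leave the spine free and put $k_r(t)=u_r(t)-u_{r+1}(t)+\frac12$, so that $k_r(0)=\pm\frac12$. The weight
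\begin{equation}
\label{mu}
\mu(u)=\prod_{r=-R}^{R}\mathbf 1[u_r(L)-u_r(0)=N]\;
\prod_{r=-R}^{R-1}\prod_{i=1}^L\cos\gamma k_r(i-1+\delta)
\end{equation}
has the required marginal. In case (P) the sum over the spine produces the traces.

Put $D=u_r(L)-u_r(0)$, so that $0\le D\le L$. The indicator in (\ref{mu}) is proportional to the product of the two chains
\[
L-D,\ L-1-D,\ \dots,\ N+1-D\qquad\text{and}\qquad D,\ D-1,\ \dots,\ D-N+1 .
\]
For the cosines we use
\begin{equation}
\cos\gamma k=\prod_{l\ge0}\frac{(\rho_l-k)(\rho_l+k)}{\rho_l^2},\qquad
\rho_l=(2l+1)(j+\delta),
\end{equation}
and truncate the product at a finite $l$. For fixed $r$, order the factors $\rho_l-k_r(i-1+\delta)$ first by $i$ and then by $l$. They satisfy (C2).

To check (C1), note that $k_r(0)\le j$. If $k_r(i-1)\le j$, then $k_r(i-1+\delta)\le j+\delta=\rho_0$, with equality when $k_r(i)=j+1$. Thus the factors with index $i$ are nonnegative, and their positivity implies $k_r(i)\le j$. The factors $\rho_l+k_r(i-1+\delta)$ form a chain by symmetry. Hence $\mu$ is a limit of admissible weights, and Lemma~\ref{lem:LY} applies.

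For $T_\varepsilon$ we replace the cosines in (\ref{mu}) by the terms of (\ref{trot}). If $\Delta>0$ and $\varepsilon\Delta<1$, the last bracket in (\ref{trot}) is a constant times two positive factors in $u_r(i+1)-u_r(i-1)$. For $k=k_r(i)$ and $c>1$, the sequences
\[
L\mp k,\ L-1\mp k,\ \dots,\ 2\mp k,\ c\mp k
\]
are two chains. Their product vanishes for $|k|\ge2$, and the ratio of its values at $k=\pm1$ and $k=0$ is $\frac{L+1}{2L}(1-c^{-2})$. For $\varepsilon<\frac12$ we can choose $c$ to make this ratio equal to $\varepsilon$. The weight is therefore admissible.
\end{proof}

\section{Zeros and determinant representation}
\label{sec:gf}

Lemmas~\ref{lem:T}--\ref{lem:adm} combine into the main result.

\begin{theorem}
In cases {\rm(F)} and {\rm(P)}, for every magnetization, and for finite chains as well as their thermodynamic limits, the following statements hold.
\begin{enumerate}
\item[\rm1.] $Q[\alpha]\ne0$ whenever $\sum_i|\im(\alpha_{i+1}-\alpha_i)|<2\pi$. In particular, $Q^{(m)}(\alpha)$ has no zeros in the strip $|\im\alpha|<\pi$. As a polynomial in $\rme^\alpha$ it has only real nonpositive zeros.
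\item[\rm2.] There is a real symmetric matrix $K$ with $0\le K\le1$, independent of $m$ and $\alpha$, whose leading $m\times m$ sections $K_m$ satisfy
\begin{equation}
\label{det}
Q^{(m)}(\alpha)=\det\bigl(1+(\rme^\alpha-1)K_m\bigr)
\end{equation}
for every $m$ such that the block lies in the chain. In particular, the zeros for consecutive $m$ interlace, and the string probability equals $\det(1-K_m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the sites of a finite chain $1,\dots,L$ and take the weight of Lemma~\ref{lem:adm}. Put $a_{(0,i)}=\alpha_i-\alpha_{i+1}$ for $0\le i\le L$, and $a_v=0$ at all other vertices. Then $\sum_va_vu(v)=\sum_i\alpha_in_i$. By Lemma~\ref{lem:tube}(i), the ratio $Z_\mu(a)/Z_\mu(0)$ has no zeros in the domain of statement~1.

By (\ref{proj}), or its version for $T_\varepsilon$, this ratio converges to $Q[\alpha]$. Since $Q[0]=1$, Hurwitz's theorem shows that the limit has no zeros in the domain either. The same argument covers $\Delta\to1$ in case (P), as $\psi$ is continuous in $\Delta$. It also covers $L\to\infty$ with the support of $\alpha$ fixed. This proves statement~1.

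For statement~2, put $\kappa=\rme^\alpha$, $z=1/(1-\kappa)$ and $D_m(z)=z^mQ^{(m)}(\alpha)$. Then $D_m$ is a monic polynomial of degree $m$, and by statement~1 its zeros lie in $[0,1]$. Write
\begin{equation}
\langle\kappa^{n_1+\dots+n_m}\,t^{n_{m+1}}\rangle=F+tG,\qquad w=\frac G{F+G}.
\end{equation}
Since $Q^{(m)}=F+G$ and $Q^{(m+1)}=F+\kappa G$, we have $D_{m+1}/D_m=z-w$.

The upper half-planes of $z$ and $\kappa$ correspond to each other. For $\im\kappa>0$, statement~1 shows that $F+tG$ has no zero with $\im t>0$, and this gives $\im w\le0$. Thus $w$ is a real rational function of $z$, finite at infinity, with $\im w\le0$ in the upper half-plane. Such a function has the form
\begin{equation}
w=b+\sum_l\frac{c_l}{z-\lambda_l},\qquad b\in\mathbb R,\quad c_l>0,
\end{equation}
and its distinct poles $\lambda_l$ are among the zeros of $D_m$.

Suppose that $D_m(z)=\det(z-K_m)$, which is trivial for $m=0$. Let $v_l$ be a real unit eigenvector of $K_m$ for $\lambda_l$, and put $v=\sum_l\sqrt{c_l}\,v_l$. By the Schur complement formula,
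\begin{equation}
K_{m+1}=\begin{pmatrix}K_m&v\\v^t&b\end{pmatrix}
\quad\text{satisfies}\quad
\det(z-K_{m+1})=D_m(z)(z-w)=D_{m+1}(z).
\end{equation}
This defines $K$ recursively. Every section has its spectrum in $[0,1]$, and (\ref{det}) follows.
\end{proof}

Let $M_m$ and $\sigma_m^2$ be the mean and the variance of $N_m=n_1+\dots+n_m$. They are determined by the one- and two-point functions of $\sigma^z$. If $\sigma_m>0$, then $K_m$ has an eigenvalue in $(0,1)$, and $Q^{(m)}$ has a zero on the line $\im\alpha=\pi$. The strip in the theorem is therefore the largest possible. Inside it, the two-point function controls the whole functional. Limit theorems of the following kind are standard consequences of real zeros; see \cite{LPRS}.

\begin{corollary}
The variable $N_m$ is distributed as a sum of $m$ independent Bernoulli variables. Moreover, the following statements hold with constants independent of $m$, $\Delta$, $h$ and $L$.
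\begin{enumerate}
\item[\rm(a)] On every compact subset $E$ of the strip $|\im\alpha|<\pi$,
\begin{equation}
|\log Q^{(m)}(\alpha)-\alpha M_m|\le C_E\,\sigma_m^2 .
\end{equation}
\item[\rm(b)] For real $|\theta|<\pi$,
\begin{equation}
\bigl(\cos\tfrac\theta2\bigr)^{4\sigma_m^2}\le|Q^{(m)}(\rmi\theta)|
\le\exp\bigl(-2\sigma_m^2\sin^2\tfrac\theta2\bigr).
\end{equation}
\item[\rm(c)] If $\sigma_m>0$, then for every integer $k$,
\begin{equation}
\Bigl|\operatorname{Prob}(N_m=k)-\frac{\rme^{-(k-M_m)^2/2\sigma_m^2}}{\sqrt{2\pi}\,\sigma_m}\Bigr|
\le\frac C{\sigma_m^2}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{det}), $Q^{(m)}(\alpha)=\prod_l(1-\lambda_l+\lambda_l\rme^\alpha)$, where the $\lambda_l$ are the eigenvalues of $K_m$. Hence $M_m=\sum_l\lambda_l$ and $\sigma_m^2=\sum_l\lambda_l(1-\lambda_l)$.

The function $\log(1-\lambda+\lambda\rme^\alpha)-\lambda\alpha$ is smooth for $0\le\lambda\le1$ and $|\im\alpha|<\pi$, and it vanishes at $\lambda=0$ and $\lambda=1$. On $E$ it is thus bounded by $C_E\lambda(1-\lambda)$, which gives (a).

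For (b), note that $|1-\lambda+\lambda\rme^{\rmi\theta}|^2=1-s\xi$ with $s=4\lambda(1-\lambda)$ and $\xi=\sin^2\frac\theta2$. Now use $(1-\xi)^s\le1-s\xi\le\rme^{-s\xi}$.

Finally, (a) and Cauchy's estimates show that $\log Q^{(m)}(\rmi\theta)$ differs from $\rmi\theta M_m-\frac12\sigma_m^2\theta^2$ by at most $C\sigma_m^2|\theta|^3$ for $|\theta|\le\frac\pi2$. Together with (b) this gives
\[
|Q^{(m)}(\rmi\theta)\rme^{-\rmi\theta M_m}-\rme^{-\sigma_m^2\theta^2/2}|
\le C\sigma_m^2|\theta|^3\rme^{-2\sigma_m^2\theta^2/\pi^2}
\]
on that interval. The remaining values of $\theta$ contribute $O(\sigma_m^{-2})$ to the Fourier inversion formula, by (b) and the Gaussian tail. Integration yields (c).
\end{proof}

\section{Concluding remarks}
\label{sec:con}

The description of the generating functional in \cite{FW} is conditional and precedes the vacuum average. We have obtained an unconditional description of the averaged functional: its maximal zero-free strip, and a self-adjoint determinant representation valid for all $m$, throughout the critical regime and in any field. Some lower bound on $\Delta$ is necessary. For $L=4$, $N=2$ and free ends, $Q^{(2)}(\alpha)$ tends to $\frac12(1+\rme^{2\alpha})$ as $\Delta\to-\infty$.

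The theorem also reduces the leading large-$m$ asymptotics to information at $\alpha=0$. Suppose that every cumulant of $N_m$ of order at least three is $o(\sigma_m^2)$. Then part (a) of the corollary and Vitali's theorem give
\begin{equation}
\log Q^{(m)}(\alpha)=\alpha M_m+\tfrac12\alpha^2\sigma_m^2+o(\sigma_m^2)
\end{equation}
locally uniformly in the entire strip. With the predicted growth $\sigma_m^2\asymp\log m$, part (b) already gives power-law bounds from both sides. We have not proved these properties of the cumulants here.

Two further points are left open. First, the matrix $K$ is constructed recursively, and we have no closed formula for it when $\Delta\ne0$. In particular we do not solve the Riemann--Hilbert problem of \cite{FW} itself. Second, for $-1<\Delta<-\frac12$ the proof requires free ends. On a ring the trace runs over more than two values of $k$, whereas the induction in Lemma~\ref{lem:LY} removes one two-valued variable at a time. The representation of \cite{EFIK} was derived on a ring. In this range, identifying it with our functional rests on the usual expectation that the bulk limit does not depend on the boundary condition. For $-\frac12\le\Delta\le1$ no such identification is needed.

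\begin{thebibliography}{99}
\bibitem{KBI} V. E. Korepin, N. M. Bogoliubov and A. G. Izergin: \textit{Quantum inverse scattering method and correlation functions} (Cambridge University Press, 1993).
\bibitem{EFIK} F. H. L. E\ss ler, H. Frahm, A. G. Izergin and V. E. Korepin: \textit{Commun. Math. Phys.} \textbf{174} (1995) 191.
\bibitem{EFItK} F. H. L. E\ss ler, H. Frahm, A. R. Its and V. E. Korepin: \textit{Nucl. Phys.} B \textbf{446} (1995) 448.
\bibitem{FW} Y. Fujii and M. Wadati: \textit{Operator-valued Riemann--Hilbert problem for correlation functions of the $XXZ$ spin chain}, arXiv preprint (October 1999).
\bibitem{IK} A. R. Its and K. K. Kozlowski: \textit{Large-$x$ analysis of an operator valued Riemann--Hilbert problem}, arXiv:1411.1216.
\bibitem{KKMST} N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras: \textit{J. Stat. Mech.} (2009) P04003.
\bibitem{DKLM} H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu: \textit{Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$}, arXiv:2603.06268. (Their $\Delta$ has the opposite sign to ours.)
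\bibitem{OA} OpenAI: \textit{The Gaussian free field limit of the balanced six-vertex model with variance multiplier $1/\arcsin(c/2)$}, preprint (2026), github.com/openai/math.
\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres and B. Vir\'ag: \textit{Probab. Surv.} \textbf{3} (2006) 206.
\bibitem{AI} A. G. Abanov and D. A. Ivanov: \textit{Factorization of quantum charge transport for non-interacting fermions}, arXiv:0902.4151.
\bibitem{KFB} D. Kambly, C. Flindt and M. B\"uttiker: \textit{Factorial cumulants reveal interactions in counting statistics}, arXiv:1012.0750.
\bibitem{LY} T. D. Lee and C. N. Yang: \textit{Phys. Rev.} \textbf{87} (1952) 410.
\bibitem{As} T. Asano: \textit{J. Phys. Soc. Jpn.} \textbf{29} (1970) 350.
\bibitem{SF} M. Suzuki and M. E. Fisher: \textit{J. Math. Phys.} \textbf{12} (1971) 235.
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao and J. Takahashi: \textit{Lee--Yang theorem for fermions}, arXiv:2609.23942.
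\bibitem{GP} A. Glazman and R. Peled: \textit{On the transition between the disordered and antiferroelectric phases of the 6-vertex model}, arXiv:1909.03436.
\bibitem{KR} A. N. Kirillov and N. Yu. Reshetikhin: \textit{J. Phys.} A \textbf{20} (1987) 1565.
\bibitem{Su} B. Sutherland: \textit{J. Math. Phys.} \textbf{11} (1970) 3183.
\bibitem{LS} E. H. Lieb and A. D. Sokal: \textit{Commun. Math. Phys.} \textbf{80} (1981) 153.
\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer: \textit{J. Combin. Theory} A \textbf{141} (2016) 147.
\end{thebibliography}

\end{document}
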